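\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hyperelliptic spectral curves and CMC tori]{Hyperelliptic Spectral Curves and CMC Tori in the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of L.~Heller says that the spectral curve of a simple constrained Willmore torus in $S^3$
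decides whether the torus has constant mean curvature (CMC) in a space form. We give a short proof.
On a hyperelliptic spectral curve we write down one section of a line bundle, which has to vanish
if the torus is simple. Its vanishing yields the sinh-Gordon equation for the conformal Hopf
differential, and the space form is then obtained by an explicit formula. The argument does not use
the Euler-Lagrange equation and applies to all tori of finite spectral genus.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Pinkall and Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{Bob}, a torus of
constant mean curvature (CMC) in a $3$-dimensional space form is governed by a hyperelliptic curve.
Later a spectral curve was attached to every conformally immersed torus, by Taimanov \cite{T} and
Grinevich and Schmidt \cite{GS} in $3$-space, and by Bohle, Leschke, Pedit and Pinkall \cite{BLPP} in
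$S^4$. Its genus may be infinite. For constrained Willmore tori in $S^3$, the critical points of the
Willmore energy within a conformal class, the genus is finite by Schmidt \cite{S} and Bohle \cite{B}.
This class contains the CMC tori, and the general construction returns their hyperelliptic curve,
see \cite{T}, \cite{B} and \cite{CLP}.

Heller \cite{He} asked whether, conversely, CMC tori can be recognized from their spectral curve
$\Sigma$. This curve carries a holomorphic involution $\sigma$ and an anti-holomorphic involution
$\rho$. It has the \emph{structure of a CMC spectral curve} if $\Sigma/\sigma\cong\CP^1$ and
$\rho\circ\sigma$ has fixed points. The torus is called \emph{simple} if its reconstruction from the
spectral data is unique up to M\"obius transformations. In \cite{He} this is expressed by the condition
that the dual eigenline bundles have exactly four independent holomorphic sections.

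\begin{The}[\cite{He}]\label{main}
Let $f\colon T^2\to S^3$ be a simple constrained Willmore torus. Then $f$ is CMC in a space form
precisely when $\Sigma$ has the structure of a CMC spectral curve.
\end{The}

The proof in \cite{He} determines the degree of a family of line bundles and shows that they are
non-special. It then builds a new family of flat connections by Hitchin's reconstruction theorem,
applies the Sym-Bobenko formula in each of the three space forms, and compares the resulting surface
with $f$. We need none of these steps and work with $f$ throughout. Let $q$ be the conformal Hopf
differential of $f$. The points of $\Sigma$ parametrize solutions $(\psi_1,\psi_2)$ of the Dirac
equation with potential $q$. If $\lambda$ is a suitable coordinate on $\Sigma/\sigma$, a comparison of
vanishing orders at two points gives
\begin{equation}\label{idea}
\lambda\,\psi_2=q\,\del\psi_1-q_z\,\psi_1 .
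\end{equation}
One differentiation turns \eqref{idea} into the sinh-Gordon equation for $q$, which characterizes CMC
tori. Read backwards, \eqref{idea} defines $\lambda$ and proves the other implication.

The way we obtain \eqref{idea} is Krichever's uniqueness argument for Baker-Akhiezer functions \cite{K},
with simplicity in place of the non-speciality of a divisor. The relation itself is part of the usual
Lax pair of the sinh-Gordon equation, compare \cite{Bob}. Our construction of the space form is a
Euclidean variant of the theorem of Thomsen and Richter \cite{R} on isothermic constrained Willmore
surfaces, as treated by Burstall, Pedit and Pinkall \cite{BuPP}, and we prove it directly. From the
spectral theory of tori we quote the definition of $\Sigma$ and its asymptotics \cite{BPP}. To match
the setting of \cite{He} we also quote the identification of $\Sigma$ with the holonomy curve \cite{B}.

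In Section \ref{sec:cmc} we characterize CMC tori in terms of $q$. Section \ref{sec:curve} recalls the
spectral curve and the notion of a simple torus. In Section \ref{sec:hyp} we prove Theorem \ref{main}
for all tori of finite spectral genus, constrained Willmore or not.

\section{The Hopf differential of CMC tori}\label{sec:cmc}

Let $f\colon T^2=\C/\Gamma\to S^3$ be a conformal immersion. After a stereographic projection from a
point outside its image, $f$ maps to $\R^3$. We write $\del=\del/\del z$ and $\dbar=\del/\del\bar z$,
or use subscripts. Let $e^{2u}|dz|^2$ be the induced metric, $N$ the unit normal, $H$ the mean
curvature and $Q\,dz^2$ the Hopf differential, so that
\begin{equation}\label{structure}
f_{zz}=2u_zf_z+QN,\qquad f_{z\bar z}=\tfrac12He^{2u}N .
\end{equation}
The \emph{conformal Hopf differential} $q=Qe^{-u}$ is unchanged by a conformal change of the ambient
metric. A rotation of the coordinate $z$ multiplies $q$ by a unimodular constant, and every such
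constant occurs. The equations of Gau\ss{} and Codazzi are
\begin{equation}\label{GC}
u_{z\bar z}=|q|^2-\tfrac14H^2e^{2u},\qquad Q_{\bar z}=\tfrac12e^{2u}H_z .
\end{equation}
They also hold in a space form of curvature $K_0$, with $H^2$ replaced by $H^2+K_0$. We say that $f$ is
\emph{CMC in a space form} if a M\"obius transform of $f$ lies in $S^3$, $\R^3$ or $H^3$ and has
constant mean curvature there.

\begin{Pro}\label{cmc}
The torus $f$ is CMC in a space form if and only if, after a rotation of $z$, the function $q$ is
positive and satisfies the sinh-Gordon equation
\begin{equation}\label{SG}
q\,q_{z\bar z}-|q_z|^2+q^4=\eps,\qquad\text{that is,}\qquad(\log q)_{z\bar z}=\eps q^{-2}-q^2,
\end{equation}
for a constant $\eps>0$.
\end{Pro}

\begin{proof}
Let $f$ be CMC, and for the moment compute $u$, $H$ and $Q$ in the space form. Then $Q$ is holomorphic,
hence constant. It is non-zero because no torus is totally umbilic, so we can rotate $z$ to make it
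positive. The Gau\ss{} equation becomes \eqref{SG} with $\eps=\frac14(H^2+K_0)Q^2$, and integration of
$(\log q)_{z\bar z}$ over $T^2$ shows $\eps>0$.

Conversely, let $q>0$ solve \eqref{SG}, and return to the Euclidean quantities. Then $Q>0$. Put
\[
H_0=\frac{Q_{zz}-2u_zQ_z}{Q}+HQ=\frac{q_{zz}}{q}+u_{zz}-u_z^2+HQ .
\]
The Codazzi equation gives $2e^{-2u}Q_z=H_{\bar z}$, so $Q_{zz}-2u_zQ_z=\frac12e^{2u}H_{z\bar z}$ and
$H_0$ is real. The $z$-derivative of \eqref{SG} and the two equations \eqref{GC} give, in this order,
\begin{align*}
(q_{zz}/q)_{\bar z}&=-4qq_z,\\
(u_{zz}-u_z^2)_{\bar z}&=2qq_z-2u_zq^2-\tfrac12e^{2u}HH_z,\\
(HQ)_{\bar z}&=2qq_z+2u_zq^2+\tfrac12e^{2u}HH_z .
\end{align*}
The sum is zero. Thus $H_0$ is real and holomorphic, hence constant.

Consider the real vector field
\[
X=H_zf_z+H_{\bar z}f_{\bar z}+(H_0-HQ)N
\]
along $f$. It satisfies $\langle X,f_z\rangle=Q_z$ and $\langle X,f_{\bar z}\rangle=Q_{\bar z}$ by the
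Codazzi equation. With \eqref{structure} we find
\begin{align*}
\langle X_z,f_z\rangle&=Q_{zz}-2u_zQ_z-(H_0-HQ)Q=0,\\
\langle X_z,N\rangle&=H_zQ+\tfrac12e^{2u}HH_{\bar z}-(HQ)_z=0,\\
\langle X_z,f_{\bar z}\rangle&=Q_{z\bar z}-\tfrac12e^{2u}H(H_0-HQ)\in\R .
\end{align*}
Therefore $dX=a\,df$ for a real function $a$. Since $da\wedge df=0$ and $f$ is an immersion, $a$ is
constant, and $X=af+b$ with $b\in\R^3$. So $X$ is the gradient along $f$ of the polynomial
\[
p(y)=\tfrac a2|y|^2+\langle b,y\rangle+c .
\]
As $d(p\circ f)=\langle X,df\rangle=dQ$, we can choose $c$ such that $p\circ f=Q>0$. The metric
$p^{-2}|dy|^2$ on $\{p>0\}$ has constant curvature $2ac-|b|^2$. Up to scale and a M\"obius
transformation it is the standard metric of $S^3$, $\R^3$ or $H^3$. The mean curvature of $f$ in this
metric is
\[
(p\circ f)H+\langle X,N\rangle=H_0 .\qedhere
\]
\end{proof}

\section{Spectral curve for conformal tori}\label{sec:curve}

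We identify $\R^3$ with $\operatorname{Im}\H$ and regard $f$ as the line subbundle $L=(f,1)\H$ of
$V=T^2\times\H^2$. The holomorphic sections of $V/L$ are the projections of the sections $\hat\psi$ of
$V$ for which $d\hat\psi$ takes values in $L$. Such a $\hat\psi$ is determined by its projection and is
called its \emph{prolongation}, see \cite[Section 2]{B}. For $\hat\psi=(1,0)\phi+(f,1)\chi$ the
condition on $d\hat\psi$ reads
\begin{equation}\label{hol}
d\phi+df\,\chi=0 .
\end{equation}

To write this in coordinates, identify $\H=\C\oplus\jj\C$ with $\C^2$, so that $\operatorname{Im}\H$
acts from the left as $\mathfrak{su}(2)$. Choose a frame $G\colon\C\to SU(2)$ with
\[
G^{-1}f_zG=e^u\begin{pmatrix}0&i\\0&0\end{pmatrix},\quad
G^{-1}f_{\bar z}G=e^u\begin{pmatrix}0&0\\i&0\end{pmatrix},\quad
G^{-1}NG=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
\]
Then \eqref{structure} gives
\[
G^{-1}G_z=\begin{pmatrix}u_z/2&He^u/2\\-q&-u_z/2\end{pmatrix},\qquad
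G^{-1}G_{\bar z}=-(G^{-1}G_z)^* .
\]
For $\phi=e^{u/2}G\psi$ and $\chi=e^{-u/2}G\vartheta$, equation \eqref{hol} splits into the Dirac
equation
\begin{equation}\label{Dirac}
\del\psi_2=q\,\psi_1,\qquad\dbar\psi_1=-\bar q\,\psi_2
\end{equation}
and the formulas
\[
\vartheta_1=i\big(\dbar\psi_2+u_{\bar z}\psi_2-\tfrac12He^u\psi_1\big),\qquad
\vartheta_2=i\big(\del\psi_1+u_z\psi_1+\tfrac12He^u\psi_2\big).
\]
Hence the holomorphic sections of $V/L$ are the solutions of \eqref{Dirac}, and
$(\psi_1,\psi_2,\del\psi_1,\dbar\psi_2)$ are the components of the prolongation in a complex frame of
$V$. Right multiplication by $\jj$ acts on solutions by $\psi\jj=(-\bar\psi_2,\bar\psi_1)$.

A solution $\psi\colon\C\to\C^2$ has \emph{multiplier} $h\in\operatorname{Hom}(\Gamma,\C_*)$ if
$\psi(z+\gamma)=h_\gamma\psi(z)$ for all $\gamma\in\Gamma$. Since $G$ is periodic up to sign, the
multipliers of $\psi$ and $\hat\psi$ differ by a fixed character with values $\pm1$, which plays no
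role below. The following facts hold for \eqref{Dirac} with any smooth periodic potential.

\begin{The}[\cite{BPP}, Theorem 2.6 and Sections 4 and 5]\label{BPP}
The multipliers of the non-zero solutions of \eqref{Dirac} form an analytic curve. Let
$h\colon\Sigma^\circ\to\operatorname{Hom}(\Gamma,\C_*)$ be its normalization.
\begin{enumerate}[(1)]
\item There is a holomorphic line subbundle $\K$ of $\Sigma^\circ\times C^\infty(\C,\C^2)$ whose fiber
$\K_P$ consists of solutions with multiplier $h(P)$. For $P$ outside a discrete set it contains all
such solutions.
\item There is an anti-holomorphic involution $\rho$ of $\Sigma^\circ$ without fixed points such that
$h\circ\rho=\bar h$ and $\K_{\rho(P)}=\K_P\,\jj$.
\item If $\Sigma^\circ$ has finite genus, it is compactified to a Riemann surface $\Sigma$ by two points
$0$ and $\infty=\rho(0)$, and every component of $\Sigma$ contains one of them. There is a local
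coordinate $1/k$ centered at $\infty$ such that, near $\infty$, the bundle $\K$ is spanned by
\[
\psi=e^{kz+\beta\bar z}\,\xi .
\]
Here $\beta\in\C$ and $\xi\in C^\infty(T^2,\C^2)$ depend holomorphically on $1/k$, including at
$\infty$, where $\beta=0$ and $\xi=(1,0)$.
\end{enumerate}
\end{The}

From now on we assume that $f$ has finite spectral genus, and we call $\Sigma$ its \emph{spectral curve}.

\begin{Def}
The curve $\Sigma$ has the \emph{structure of a CMC spectral curve} if it has a holomorphic involution
$\sigma$ with $h\circ\sigma=h^{-1}$, such that $\Sigma/\sigma\cong\CP^1$ and $\rho\circ\sigma$ has a
fixed point.
\end{Def}

Since $h$ is generically injective, there is at most one involution with $h\circ\sigma=h^{-1}$.

\subsection{Simple immersions}
For $x\in T^2$ the prolongations define the curve
\[
F(x,-)\colon\Sigma\to\CP^3,\qquad P\mapsto[\psi_1:\psi_2:\del\psi_1:\dbar\psi_2](x),
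\quad\psi\in\K_P,
\]
from which $f$ is reconstructed in \cite{BLPP}. By Theorem \ref{BPP} the ratios of the four entries are
meromorphic on $\Sigma$, so $F(x,-)$ extends holomorphically to all of $\Sigma$. Let
$E_x=F(x,-)^*\mathcal O(1)$, and let $s_1,\dots,s_4\in H^0(\Sigma,E_x)$ be the sections given by the
four homogeneous coordinates.

\begin{Lem}\label{orders}
Near $\infty$ we have
\begin{equation}\label{expansion}
\frac{s_2}{s_1}=\frac{q}{k}-\frac{q_z}{k^2}+O(k^{-3}),\qquad
\frac{s_3}{s_1}=k+O(k^{-1}),\qquad
\frac{s_4}{s_1}=O(k^{-1}),
\end{equation}
with $q$ and $q_z$ evaluated at $x$. The sections vanish to the following orders:
\[
\begin{array}{c|cccc}
 &s_1&s_2&s_3&s_4\\ \hline
\text{at }\infty&1&\geq2&0&\geq2\\
\text{at }0&\geq2&1&\geq2&0
\end{array}
\]
In particular, no non-trivial linear combination of $s_1,\dots,s_4$ vanishes to second order at both
points, and the four sections are linearly independent.
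\end{Lem}

\begin{proof}
The last two expansions follow from $\del\psi_1/\psi_1=k+\del\xi_1/\xi_1$ and
$\dbar\psi_2/\psi_1=(\beta\xi_2+\dbar\xi_2)/\xi_1$. Write
$r=\psi_2/\psi_1=\xi_2/\xi_1=r_1k^{-1}+r_2k^{-2}+\dots$. By \eqref{Dirac},
\[
q=\del r+r\,\del\psi_1/\psi_1=r_1+(\del r_1+r_2)k^{-1}+O(k^{-2}),
\]
so $r_1=q$ and $r_2=-q_z$. The sections have no common zero, so \eqref{expansion} gives the first row
of the table. Up to sign and conjugation, $\psi\mapsto\psi\jj$ exchanges $s_1$ with $s_2$ and $s_3$
with $s_4$. This gives the second row.
\end{proof}

Simplicity in \cite{He} means that the spectral data $(\Sigma,E_x)$ determine the curves $F(x,-)$ up to
M\"obius transformations. We use the precise form of this condition given in \cite[Section 3.1]{He}.

\begin{Def}
The immersion $f$ is \emph{simple} if $\dim_\C H^0(\Sigma,E_x)=4$ for all $x\in T^2$.
\end{Def}

To see why uniqueness forces this condition, let $\Sigma$ be connected. The maps $\rho$ and $\jj$ make
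$H^0(\Sigma,E_x)$ a quaternionic vector space, and $F(x,-)$ is given by the quaternionic plane spanned
by $s_1,\dots,s_4$. If this plane is a proper subspace, then every other quaternionic plane close to it
is also free of base points. It defines a curve with the same line bundle and the same reality
condition which is not projectively equivalent to $F(x,-)$.

\subsection{Constrained Willmore tori}\label{sec:cw}
In \cite{He} the spectral curve of a constrained Willmore torus is defined by the non-trivial
eigenvalues $\eta$ of the holonomy of a family of flat connections $\nabla^\mu$ on $V$. By
\cite[Sections 2, 4 and 5]{B}, the $\nabla^\mu$-parallel sections are prolongations. The map sending
an eigenline to its multiplier identifies the holonomy curve with $\Sigma^\circ$ up to finitely many
points, and the genus is finite. Thus the compact curve of \cite{He} is $\Sigma$, and its eigenline
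bundle $\tilde{\mathcal L}_x\subset\Sigma\times\C^4$ is $E_x^*$. The involutions
$(\eta,\mu)\mapsto(\bar\eta,\bar\mu^{-1})$ and $(\eta,\mu)\mapsto(\eta^{-1},\mu)$ considered there
conjugate and invert the multiplier, so they are $\rho$ and $\sigma$. Our two definitions therefore
specialize to those of \cite{He}.

\section{The hyperelliptic case}\label{sec:hyp}

We first express the structure of a CMC spectral curve by a single function.

\begin{Lem}\label{lambda}
The curve $\Sigma$ has the structure of a CMC spectral curve if and only if there are a holomorphic
function $\lambda\colon\Sigma^\circ\to\C$ and a constant $\eps>0$ with
\begin{equation}\label{lam}
\lambda=k^2+O(1)\ \text{ at }\infty,\qquad\lambda\cdot\overline{\lambda\circ\rho}=\eps .
\end{equation}
Such a function has a double zero at $0$ and no other zeros.
\end{Lem}

\begin{proof}
The last statement is clear from \eqref{lam}.

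Suppose that $\sigma$ is given. Near $\infty$ we have $\log h_\gamma=k\gamma+\beta\bar\gamma$. So the
polar part of $\log h_\gamma$ is complex linear in $\gamma$ at $\infty$, and by $h\circ\rho=\bar h$ it
is anti-linear at $0$. Hence $\sigma$ cannot exchange these points and fixes both. It follows that
$\Sigma$ is connected and that
\[
(k+k\circ\sigma)\gamma+(\beta+\beta\circ\sigma)\bar\gamma\in2\pi i\Z
\quad\text{for all }\gamma\in\Gamma .
\]
Both brackets are therefore constant. The second vanishes because $\beta(\infty)=0$, and then the first
vanishes because $\Gamma$ spans $\C$ over $\R$. Thus $k\circ\sigma=-k$. A suitable coordinate on
$\Sigma/\sigma\cong\CP^1$ now pulls back to a function $\lambda$ with a double zero at $0$ and a double
pole at $\infty$. It is even in $k$, so we can scale it to $\lambda=k^2+O(1)$. The function
$\lambda\cdot\overline{\lambda\circ\rho}$ has no poles and is a constant $\eps$. A fixed point $P$ of
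$\rho\circ\sigma$ lies in $\Sigma^\circ$ and satisfies $\rho(P)=\sigma(P)$, so $\eps=|\lambda(P)|^2>0$.

Suppose that $\lambda$ is given. Its only zero and its only pole lie on the same component, so $\Sigma$
is connected and $\lambda$ has degree two. Let $\sigma$ exchange the two sheets. Then
$\Sigma/\sigma\cong\CP^1$, and $\sigma$ commutes with $\rho$ because $\rho$ permutes the fibers of
$\lambda$. At the branch point $\infty$ we have $k\circ\sigma=-k+O(1)$ and $(k\circ\sigma)^2-k^2=O(1)$,
hence $k+k\circ\sigma=O(k^{-1})$. So $h_\gamma\cdot(h_\gamma\circ\sigma)$ tends to $1$ at $\infty$, and
by the symmetry $\rho$ also at $0$. As $\Sigma$ is compact, $h\circ\sigma=h^{-1}$. Finally, $\rho$
preserves each fiber over the circle $|\lambda|^2=\eps$ and has no fixed points, so it agrees with
$\sigma$ there.
\end{proof}

For a solution $\psi$ of \eqref{Dirac} put
\[
W=q\,\del\psi_1-q_z\,\psi_1,\qquad\delta=\bar q\,\del q-q\,\del\bar q .
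\]

\begin{Lem}\label{W}
Every solution of \eqref{Dirac} satisfies
\begin{equation}\label{W1}
\bar q\,\dbar W-\overline{q_z}\,W=
-\big(\bar q\,q_{z\bar z}-|q_z|^2+|q|^4\big)\psi_1+\bar q\,\delta\,\psi_2-\bar\delta\,\del\psi_1 .
\end{equation}
If $\lambda$ is a function on $\Sigma^\circ$ such that $W=\lambda(P)\psi_2$ for all $P$ and all
$\psi\in\K_P$, then these $\psi$ also satisfy
\begin{equation}\label{W2}
\bar q\,\dbar W-\overline{q_z}\,W=-\lambda(P)\,\overline{\lambda(\rho(P))}\;\psi_1 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{Dirac} we have $\dbar\del\psi_1=-(\del\bar q)\psi_2-|q|^2\psi_1$. Hence
\[
\dbar W=q_{\bar z}\,\del\psi_1-(q_{z\bar z}+q|q|^2)\psi_1+\delta\,\psi_2,
\]
and \eqref{W1} follows. For \eqref{W2}, apply the hypothesis to
$\psi\jj=(-\bar\psi_2,\bar\psi_1)\in\K_{\rho(P)}$ and conjugate. This gives
$\bar q\,\dbar\psi_2-\overline{q_z}\,\psi_2=-\overline{\lambda(\rho(P))}\,\psi_1$. Now multiply by
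$\lambda(P)$.
\end{proof}

By Section \ref{sec:cw}, the next theorem contains Theorem \ref{main}.

\begin{The}\label{general}
Let $f\colon T^2\to S^3$ be a conformal immersion of finite spectral genus.
\begin{enumerate}[(1)]
\item If $f$ is simple and $\Sigma$ has the structure of a CMC spectral curve, then $f$ is CMC in a
space form.
\item If $f$ is CMC in a space form, then $\Sigma$ has the structure of a CMC spectral curve.
\end{enumerate}
\end{The}

\begin{proof}
(1) Take $\lambda$ and $\eps$ from Lemma \ref{lambda} and fix $x\in T^2$. The only pole of $\lambda$ is
the double pole at $\infty$, where $s_2$ vanishes to at least second order. So
\[
s=\lambda s_2-q(x)\,s_3+q_z(x)\,s_1
\]
is a holomorphic section of $E_x$. Each of its three terms vanishes to at least second order at $0$. At
$\infty$, \eqref{expansion} and \eqref{lam} give $s/s_1=O(k^{-1})$, so $s$ vanishes to at least second
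order there too. Since $f$ is simple, $s$ is a linear combination of $s_1,\dots,s_4$. By
Lemma \ref{orders}, $s=0$.

As $x$ was arbitrary, $W=\lambda(P)\psi_2$ for all $\psi\in\K_P$, which is \eqref{idea}. Comparing
\eqref{W1} with \eqref{W2} gives a linear relation between $s_1,s_2,s_3$ at every $x$. These sections
are independent, so
\begin{equation}\label{result}
\delta=0,\qquad\bar q\,q_{z\bar z}-|q_z|^2+|q|^4=\eps .
\end{equation}
At a zero of $q$ the second equation would give $\eps=-|q_z|^2\leq0$. Hence $q$ has no zeros. The first
equation says that the unimodular function $q/\bar q$ is anti-holomorphic, hence constant. After a
rotation of $z$, therefore, $q$ is a positive solution of \eqref{SG}, and Proposition \ref{cmc} applies.

(2) By Proposition \ref{cmc} we may assume that $q>0$ solves \eqref{SG}. Then \eqref{W1} becomes
\begin{equation}\label{W3}
\dbar W=(\log q)_{\bar z}\,W-\eps\,\psi_1/q .
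\end{equation}
Apply $\del$ and use $\del(\psi_1/q)=q^{-2}W$ to obtain
\[
q\,\dbar\big(q^{-1}\del W\big)=\big((\log q)_{z\bar z}-\eps q^{-2}\big)W=-q^2\,W .
\]
This says that $\tilde\psi=(q^{-1}\del W,\,W)$ solves \eqref{Dirac} again. The differential operator
$\psi\mapsto\tilde\psi$ has periodic coefficients, so it preserves multipliers. By
Theorem \ref{BPP}\,(1) it maps $\K_P$ to itself for generic $P$, and by continuity for all $P$. It thus
acts on $\K$ as multiplication by a holomorphic function $\lambda$ on $\Sigma^\circ$, and
$W=\lambda\psi_2$. From \eqref{expansion} we get
\[
\lambda=\frac{qk-q_z+O(k^{-1})}{qk^{-1}-q_zk^{-2}+O(k^{-3})}=k^2+O(1)\quad\text{at }\infty .
\]
Since $q>0$, a non-zero solution of \eqref{Dirac} has $\psi_1\not\equiv0$. So \eqref{W2} and \eqref{W3}
give $\lambda\cdot\overline{\lambda\circ\rho}=\eps$, and Lemma \ref{lambda} completes the proof.
\end{proof}

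\begin{Rem}
The fixed points of $\rho\circ\sigma$ enter only through the sign of $\eps$. If $f$ is simple and
$\Sigma/\sigma\cong\CP^1$, but $\rho\circ\sigma$ has no fixed points, the same proof gives
\eqref{result} with $\eps<0$. Then $q$ must vanish somewhere, since otherwise integration of
\eqref{SG} would give $\eps>0$. So $f$ has umbilics, as do the tori of Babich and Bobenko \cite{BaBob}.
\end{Rem}

\end{document}
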